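# Beyond the constant term: high-SNR capacity of MISO and MIMO optical intensity channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-SNR capacity of optical intensity channels under peak and average constraints is known up to $o(1)$. For every channel matrix and every average-to-peak ratio, we determine the next three terms. They have orders $L^{-1}$, $L^{-2}$ and $L^{-2}/\log L$, where $L$ is the peak amplitude divided by the noise standard deviation. When the average constraint is slack, we show that the exponential of the capacity is a polynomial in $L$, up to an error smaller than every power of $1/L$.

## 1. Setting and previous results

The channel is $Y=Hx+\sigma Z$, with $Z$ standard Gaussian. The constraints are $x\in[0,A]^n$ and $\mathbb E\sum_kx_k\le\alpha A$, with $\alpha>0$. Put $L=A/\sigma$ and $r=\operatorname{rank}H\ge1$, and identify the range of $H$ isometrically with $\mathbb R^r$. Define
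$$K=H[0,1]^n,\qquad c(t)=\min\Big\{\sum_k x_k:\ x\in[0,1]^n,\ Hx=t\Big\}.$$
As in [1,2], the capacity in nats is
$$\mathsf C(L,\alpha)=\max\{I(X;X+Z):\ X\in LK,\ \mathbb E\,c(X/L)\le\alpha\}.$$
We use only that $K\subset\mathbb R^r$ is a full-dimensional convex polytope and that $c$ is convex, piecewise affine and nonconstant, with minimum $0$. Let $\alpha_{\rm th}$ be the average of $c$ over $K$.

The best previous results known to me are these.

* Moser, Wang and Wigger [1] proved for MISO channels that
$$\mathsf C=r\log\frac{L}{\sqrt{2\pi e}}+\max\{h(X):X\in K,\ \mathbb Ec(X)\le\alpha\}+o(1).\tag{1}$$
This extended the single-antenna result of [3]. For MIMO channels, (1) was proved in [4] for full column rank, and by Li, Moser, Wang and Wigger [2] in the remaining cases.
* Fan, Zou, Gao and Wang [5, Theorem 1.3] treated the **scalar channel with only a peak constraint**. For an input interval of length $\ell$ and unit noise, its capacity is $\log\big((\ell+2\kappa_0)/\sqrt{2\pi e}\big)+O(e^{-\ell^{2/3}/C})$. The constant $\kappa_0$, their $\alpha_*$, lies in $(0,\sqrt{\pi e/2}\,]$.

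To my knowledge, even the $1/L$ term was unknown when $\alpha<\alpha_{\rm th}$, and also when $r\ge2$ and $K$ is not a rectangular box.

## 2. New results

For a compact set $K$ and a continuous function $V$ on it, let
$$M(K,V)=\exp\max_{X\in K}\{h(X+Z)+\mathbb EV(X)\}.$$
The *optimal output* of $(K,V)$ is $M(K,V)$ times the density of $X+Z$ at the maximum.

**Universal constants.** For a closed convex cone $T$, let $q_T$ be the limit, as $\rho\to\infty$, of the optimal outputs of $(T\cap\bar B(0,\rho),0)$. Put
$$Q=q_{[0,\infty)},\qquad U=Q-1_{[0,\infty)},\qquad \kappa_0=\int U(s)\,ds,\qquad\kappa_1=\int sU(s)\,ds.$$
This $\kappa_0$ is the constant of [5]. Let $T$ be a planar wedge of angle $\theta\in(0,\pi)$, with unit side directions $e_1,e_2$ and corresponding inward unit normals $\nu_1,\nu_2$. Put
$$\rho_\theta(y)=q_T(y)-1_T(y)-\sum_{i=1}^2 1_{\{y\cdot e_i\ge0\}}U(y\cdot\nu_i),\qquad \omega(\theta)=\int_{\mathbb R^2}\rho_\theta .$$
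Section 5 shows that these limits and integrals exist. They do not depend on the channel. I do not have closed forms for them, apart from the relation $\omega(\pi/2)=\kappa_0^2$.

**Geometry.** The maximal regions on which $c$ is affine form a polyhedral complex. Call its $(r-1)$-faces *walls* and its $(r-2)$-faces *edges*. A wall not contained in $\partial K$ is a *crease*. Let $J_W>0$ be the norm of the jump of $\nabla c$ across a crease $W$. With $\nu$ the inward unit normal, define
$$z_0(\lambda)=\int_Ke^{-\lambda c},\qquad z_1(\lambda)=\kappa_0\int_{\partial K}e^{-\lambda c},\qquad S(\lambda)=\lambda\sum_{W\text{ crease}}J_W\int_We^{-\lambda c},$$
$$z_2(\lambda)=-\lambda\kappa_1\int_{\partial K}(\partial_\nu c)\,e^{-\lambda c}+\sum_E\omega(\theta_E)\int_Ee^{-\lambda c}+\frac{S(\lambda)}2 .$$
The last sum runs over the $(r-2)$-faces of $K$, and $\theta_E$ is the dihedral angle. An integral over a point means evaluation there.

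Let $g_0=\lambda\alpha+\log z_0$ and $g_1=z_1/z_0$. Since $g_0''>0$ and $g_0\to\infty$, the function $g_0$ has a unique minimizer $\lambda_*$ on $[0,\infty)$. It is positive exactly when $\alpha<\alpha_{\rm th}$, and $g_0(\lambda_*)$ is the maximum entropy in (1). Write $\varepsilon_L=\log\log L/(\log L)^2$.

**Theorem 1.** For every $H\neq0$ and $\alpha>0$, as $L\to\infty$,
$$\boxed{\mathsf C=r\log\frac{L}{\sqrt{2\pi e}}+g_0+\frac{g_1}{L}+\Big(\frac{z_2}{z_0}-\frac{g_1^2}2-\gamma\Big)\frac1{L^2}+\frac{\pi^2S}{3z_0}\,\frac1{L^2\log L}+O\Big(\frac{\varepsilon_L}{L^2}\Big)}$$
with all functions evaluated at $\lambda_*$. Here
$$\gamma=\frac{(g_1')^2}{2g_0''}\ \ (\alpha<\alpha_{\rm th}),\qquad \gamma=\frac{\min(g_1',0)^2}{2g_0''}\ \ (\alpha=\alpha_{\rm th}),\qquad\gamma=0\ \ (\alpha>\alpha_{\rm th}).$$

**The MISO channel of [1].** For gains $h_1\ge\dots\ge h_n>0$, the cost $c$ has slope $1/h_k$ on consecutive intervals of length $h_k$. Thus
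$$z_0=\sum_{k=1}^nh_k\int_{k-1}^ke^{-\lambda t}dt,\qquad z_1=\kappa_0(1+e^{-n\lambda}),$$
$$S=\lambda\sum_{k=1}^{n-1}\Big(\frac1{h_{k+1}}-\frac1{h_k}\Big)e^{-k\lambda},\qquad z_2=\lambda\kappa_1\Big(\frac{e^{-n\lambda}}{h_n}-\frac1{h_1}\Big)+\frac S2 .$$
The logarithmic term is nonzero exactly when $\alpha<\alpha_{\rm th}$ and the gains are not all equal. In that case $\mathsf C-\log L$ has no asymptotic expansion in powers of $1/L$, in contrast with [5].

**Theorem 2.** For every full-dimensional convex polytope $K\subset\mathbb R^r$ there is a polynomial
$$p_K(L)=\operatorname{vol}_r(K)L^r+\kappa_0\operatorname{vol}_{r-1}(\partial K)L^{r-1}+\sum_E\omega(\theta_E)\operatorname{vol}_{r-2}(E)L^{r-2}+\cdots$$
such that $M(LK,0)=p_K(L)+O(L^{-N})$ for every $N$. If $\alpha>\alpha_{\rm th}$, then for every $N$,
$$\mathsf C=\log p_K(L)-\tfrac r2\log(2\pi e)+O(L^{-N}).$$

Theorem 2 is new for $r\ge2$. For $r=1$, [5] has a sharper remainder.

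**Method.** The main tool is a locality lemma: two capacity problems that agree on a large ball have almost the same optimal output at its center. Weighted optimality conditions and commutator bounds were used in [5,6] to show that the scalar output is flat in the interior. Lemma 4 compares two arbitrary solutions in any dimension, including near boundaries and corners. The normalization and bounds of Section 3 also have scalar counterparts in [5,6]. The logarithmic term comes from Beurling's band-limited approximation of the sign function [7].

## 3. Optimality conditions

Let $\phi$ be the standard Gaussian density and let $P$ denote convolution with $\phi$. For finite measures $\mu\ge0$ on $K$, put
$$F(\mu)=\int(P\mu-P\mu\log P\mu)\,dy+\int V\,d\mu .$$
Optimizing over the total mass gives $\max F=M(K,V)$. A maximizer, or *optimizer*, exists by weak compactness and has mass $M(K,V)$. Its output $q=P\mu$ is the optimal output, which is unique by strict concavity. Differentiating $F$ along $\mu+t\delta_x$ and $(1+t)\mu$ gives the usual conditions
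$$P\log q\ge V\ \text{ on }K,\qquad P\log q=V\ \text{ on }\operatorname{supp}\mu.\tag2$$

Let $D(x|y)=x\log(x/y)-x+y$, so that $0\le D(x|y)\le(x-y)^2/y$. Let $u$ have at most quadratic growth, with $e^u$ integrable. Direct expansion gives, for any finite $\mu\ge0$ on $K$,
$$\int e^u-F(\mu)=\int D(P\mu\,|\,e^u)+\int(Pu-V)\,d\mu.\tag3$$
In particular, $M(K,V)\le\int e^u$ whenever $Pu\ge V$ on $K$.

The function $\log q+|y|^2/2$ is convex, so $\log q\le P\log q+r/2$. By (2), $q\le e^{V+r/2}$ on the support of an optimizer. Hence an optimizer has mass at most $C(r,\sup|V|)$ on every unit ball.

**Definition.** Fix a bound $\Lambda$. Let $K$ be closed, let $B$ be an open ball or the whole space, and let $0\le\tau\le1$. Assume $|V|\le\Lambda$ on $K\cap B$. A nonzero measure $\mu\geq 0$ is a *$\tau$-solution for $(K,V)$ on $B$* if:

* it has mass at most $\Lambda$ on every unit ball, and $\mu(B\setminus K)=0$;
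* $P\log P\mu\ge V-\tau$ on $K\cap B$;
* $P\log P\mu\le V+\tau$ holds $\mu$-a.e. on $B$.

Optimizers are $0$-solutions. Changing $V$ by at most $\tau'$ increases $\tau$ by at most $\tau'$. Adding a constant $v$ to $V$ multiplies solutions by $e^v$. A product of solutions solves the product problem, and the errors add. Constants below may depend on $r$ and $\Lambda$, and $\Lambda$ stays bounded in every application.

If a signed measure $\eta$ has uniformly bounded variation on unit balls, summing over shells gives
$$\int_{|x-y|\ge t}(1+|x-y|)^m\phi(x-y)\,d|\eta|(x)\le C_me^{-2t^2/5}\qquad(t\ge0).\tag4$$
In particular, all derivatives of $P\eta$ are bounded. If $|\partial^k\chi|\le C_kR^{-|k|}$ for all multi-indices $k$, where $R\geq1$, then
$$|P(\chi\eta)-\chi P\eta|\le \frac{C_m}{R}\,1_{\operatorname{supp}\chi}\sum_{|k|<m}|\partial^kP\eta|+C_mR^{-m}.\tag5$$
To see this, Taylor-expand $\chi(x)$ about $y$. Each $(x-y)^k\phi(x-y)$ is a linear combination of derivatives of $\phi$ of order at most $|k|$, and (4) bounds the remainder.

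**Lemma 3.** Let $\mu$ be a $\tau$-solution on $B$, with $K\cap B\ne\emptyset$. Put $q=P\mu$ and $d(y)=\operatorname{dist}(y,K\cap B)$. Then everywhere
$$C^{-1}e^{-3d^2/5}\le q\le C,\qquad|\partial^kq|\le C_k(1+d)^{|k|}q .$$

*Proof.* For $x\in K\cap B$, Jensen's inequality gives $PP\mu(x)\ge e^{P\log q(x)}\ge e^{-\Lambda-1}$. Mass outside a large fixed ball about $x$ contributes less than half of this bound. So $\mu(B(x,C))\ge1/C$, and $q\ge C^{-1}e^{-(d+C)^2/2}$.

For the derivatives, split the convolution at $|x-y|=2d(y)$. The inner part is at most $C(1+d)^{|k|}q$. By (4), the outer part is at most $Ce^{-8d^2/5}\le Cq$. ∎

## 4. Locality

**Lemma 4.** Let $\mu_1,\mu_2$ be $\tau$-solutions for $(K,V)$ on $B=B(y_0,R)$, with $R\ge1$. For every $N\geq1$,
$$|P\mu_1(y_0)-P\mu_2(y_0)|\le C_N\big(R^{-N}+(R^r\tau)^{1/3}\big).$$

*Proof.* Take $y_0=0$ and $R$ large. If $K$ misses $B(0,R/4)$, apply (4). So assume $d(0)\le R/4$. Put
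$$q_i=P\mu_i,\quad\eta=\mu_1-\mu_2,\quad g=q_1-q_2,\quad s=q_1+q_2,\quad\psi=\log(q_1/q_2).$$
Lemma 3 gives $|\psi|\le C(1+d)^2$. We have $g/s=\tanh(\psi/2)$, and $t\le(2+t)\tanh(t/2)$ for $t\ge0$. Therefore
$$g^2/s\le g\psi,\qquad|\psi|\le C(1+d)^2|g|/s.\tag6$$

*Step 1: a pointwise bound.* We claim that for each $k$ and each $\delta\in(0,1)$,
$$|\partial^kg(y)|\,|\psi(y)|\le C_{k,\delta}\Big(\int_{B(y,1)}g\psi\Big)^{1-\delta}\qquad(|y|\le R/4).\tag7$$
Write $d=d(y)$. On the unit ball define $G(t)=g\big(y+t/(1+d)\big)/s(y)$. By Lemma 3, $s$ is comparable to $s(y)$ on $B(y,1/(1+d))$, and each derivative of $G$ is uniformly bounded. Sobolev embedding and interpolation with a sufficiently high derivative give
$$|G(0)|+|\partial^kG(0)|\le C\|G\|_2^{1-\delta}.$$
By (6), $\|G\|_2^2\le C(1+d)^rs(y)^{-1}\int_{B(y,1)}g\psi$. Using (6) again, the left side of (7) is at most
$$C(1+d)^{|k|+2+r}s(y)^\delta\Big(\int_{B(y,1)}g\psi\Big)^{1-\delta}.$$
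Since $d\le R/2$, neither measure charges $B(y,d)$. Thus $s(y)\le Ce^{-2d^2/5}$, which proves (7).

*Step 2: an energy inequality.* Put $\mathcal E(t)=\int_{B(0,tR)}g\psi$, and fix $0<t<t'\le1/4$. Take a cutoff $0\le\chi\le1$ as in (5), equal to $1$ on $B(0,tR)$ and supported in $B(0,(t+t')R/2)$.

On $B$, we have $P\psi\le2\tau$ $\mu_1$-a.e. and $P\psi\ge-2\tau$ $\mu_2$-a.e. Hence
$$\int\psi\,P(\chi\eta)=\int\chi\,P\psi\,d\eta\le CR^r\tau .$$
On $|y|\le R/2$ apply (5), (7) and Hölder's inequality. On $|y|>R/2$ apply (4). Using $|\psi|\le C(R+|y|)^2$ and taking $m\ge N+r+2$ in (5), we get
$$\mathcal E(t)\le CR^r\tau+CR^{-1+r\delta}\mathcal E(t')^{1-\delta}+CR^{-N}.$$
Choose $\delta=1/(2N+2r)$. Since $x^{1-\delta}\le R^{N\delta}(x+R^{-N})$ for $x\ge0$,
$$\mathcal E(t)\le CR^{-1/2}\mathcal E(t')+C(R^r\tau+R^{-N}).$$

*Step 3: iteration.* Initially $\mathcal E(1/4)\le CR^{r+2}$. A number of iterations depending only on $N$ and $r$ gives $\mathcal E(1/8)\le C(R^r\tau+R^{-N})$. By (6) and (7), $g(0)^2\le C\mathcal E(1/8)^{1-\delta}$. As $g$ is bounded and $\delta\le1/3$, this gives $|g(0)|\le C\mathcal E(1/8)^{1/3}$. Replace $N$ by $3N$. ∎

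## 5. The bulk and the cones

**The bulk.** Suppose $V$ is affine and bounded by $\Lambda$ on $B(y,\rho)$, with $\rho$ large. Consider the measure
$$e^{V(x)-|\nabla V|^2/2}\,1_{B(y,3\rho)}(x)\,dx.\tag8$$
Its output at $x$ is $e^{V(x)}\Pr[x+\nabla V+Z\in B(y,3\rho)]$. The logarithm of this probability is $O(e^{-\rho^2/C})$ on $B(y,2\rho)$ and $O(1+|x-y|^2)$ everywhere. So (8) is an $O(e^{-\rho^2/C})$-solution for $(\mathbb R^r,V)$ on $B(y,\rho)$.

Now let $q$ be the optimal output for a polytope $K$ and a bounded piecewise affine $V$. Let $t(y)$ be the distance from $y$ to the walls. Lemma 4 inside $K$, and (4) outside $K$, give
$$|q-e^V1_K|\le C_N(1+t)^{-N}\quad\text{for every }N.\tag9$$
If $V=0$, interpolation gives the same decay for each derivative of $q$ of positive order.

**Cones.** Take a vague subsequential limit $\mu_T$ of the optimizers of $(T\cap\bar B(0,\rho),0)$. By (4), the outputs converge locally uniformly. By Lemma 3, their logarithms are uniformly $O(1+|y|^2)$. So (2) passes to the limit, and $\mu_T$ is a $0$-solution for $(T,0)$ on the whole space.

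By Lemma 4, all such solutions have the same output. Hence $q_T$ exists. It equals $1$ for the whole space, and $Q(y\cdot\nu)$ for a half-space. The proof of (9) shows that $U$ decays faster than every power.

The same holds for $\rho_\theta$. Indeed, on $B(y,|y|/C_\theta)$ the wedge coincides with the empty set, the plane, or one of its two defining half-planes. Apply (4) or Lemma 4 there. The term in $\rho_\theta$ belonging to a side that misses this ball is either zero or $O(|y|^{-N})$. Thus $\kappa_0$, $\kappa_1$ and $\omega(\theta)$ are well defined.

## 6. Two one-dimensional computations

In Sections 6 and 7, put $R=L^{1/(r+8)}$, so that $R\le L^{1/9}$. *Negligible* means $O(L^{-N})$ for every $N$.

**Lemma 5 (boundary).** Let $|a|\le C/L$, and let $q$ be the optimal output of $([0,4R],as)$. Then
$$I(a):=\int_{-R}^R(q-e^{as}Q)\,ds=O(L^{-2}).$$
Consequently $\int_{-R}^R(q-e^{as}1_{s\ge0})\,ds=\kappa_0+\kappa_1a+O(L^{-2})$.

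*Proof.* For $a=0$, use Lemma 4. Otherwise take $\ell\in\{1/|a|,2/|a|\}$. Let $\mu_0,q_0$ be the optimizer and output of $([0,\ell],0)$.

Apply (3) with $V=as$, $u=as+\log q_0$ and $\mu=e^{as-a^2/2}\mu_0$. Here $Pu-V=P\log q_0$ is nonnegative on $[0,\ell]$ and vanishes on $\operatorname{supp}\mu$. Also $P\mu(s)=e^{as}q_0(s+a)$. Hence
$$0\le\int e^{as}q_0-M([0,\ell],as)\le\int e^{as}\,\frac{(q_0(s+a)-q_0(s))^2}{q_0(s)}\,ds=O(a^2).$$
To justify the last bound, let $t$ be the distance to the endpoints. Inside $[0,\ell]$ we have $e^{as}\le e^2$ and $q_0\ge1/C$, and $q_0'$ decays rapidly in $t$. Outside, Lemma 3 gives $|q_0(s+a)-q_0(s)|\le C|a|e^{Ct}q_0(s)$, while $q_0\le Ce^{-2t^2/5}$.

Now $M([0,\ell],as)-\int e^{as}q_0$ is the integral of the optimal output minus $e^{as}q_0$. By (9) and (4), the region $t>R$ contributes negligibly. Apply Lemma 4 near each endpoint, reflecting at $\ell$. This gives
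$$I(a)+e^{a\ell}I(-a)=O(L^{-2}).$$
The two choices of $\ell$ give $e^{a\ell}=e,e^2$ or $e^{a\ell}=e^{-1},e^{-2}$. Solving the two equations yields $I(a)=O(L^{-2})$.

Finally, $\int_{-R}^Re^{as}U=\kappa_0+\kappa_1a+O(L^{-2})$ by the decay of $U$. ∎

**Lemma 6 (crease).** Let $V(s)=as-\beta|s|/2$, with $|a|\le C/L$ and $0\le\beta\le C/L$. The optimal output $q$ of $([-4R,4R],V)$ satisfies
$$\int_{-R}^R(q-e^V)\,ds=\beta\Big(\frac12+\frac{\pi^2}{3\log L}\Big)+O\Big(\frac{\varepsilon_L}L\Big).$$

*Proof.* Let $\mu_0,q_0$ be the optimizer and output of $([-4R,4R],0)$. By (9), and by Lemmas 4 and 5 at the endpoints, the left side equals
$$\Xi:=M([-4R,4R],V)-\int e^Vq_0$$
up to $O(L^{-2})$. We bound $\Xi$ from both sides.

Put $b=(P|\cdot|-|\cdot|)/2$. Then $b(s)=\mathbb E(Z-|s|)_+$ is nonnegative with Gaussian decay, and $b''=\phi-\delta_0$. With $\hat f(\xi)=\int f(s)e^{-i\xi s}ds$,
$$PV=V-\beta b,\qquad\hat b(\xi)=\frac{1-e^{-\xi^2/2}}{\xi^2}.$$
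Take a cutoff $0\le\chi\le1$ as in (5), equal to $1$ on $[-R,R]$ and supported in $[-2R,2R]$. On its support, $q_0-1$, all derivatives of $q_0$, and $P\log q_0$ are negligible. By (5) and (4),
$$P\big(\chi(\mu_0-ds)\big)\ \text{ is negligible in }L^1\text{ and }L^\infty.\tag{10}$$

*Lower bound.* We insert a fine lattice at the crease. Set
$$k^2=\log L+3\log\log L,\qquad\Gamma=\frac{2\pi}k\sum_{j\in\mathbb Z}\delta_{2\pi j/k},\qquad\zeta(s)=e^{-s^2/(2k^4)},$$
$$\mu=(1-\chi)\mu_0+\chi(1-\zeta)\,ds+\chi\zeta\,\Gamma.$$
Identity (3) with $u=V+\log q_0$ gives
$$\Xi\ge\beta\int b\,d\mu-\int P\log q_0\,d\mu-\int D(P\mu\,|\,e^Vq_0).\tag{11}$$
The middle integral is negligible, since $P\log q_0$ vanishes on $\operatorname{supp}\mu_0$ and is negligible on $\operatorname{supp}\chi$.

For the first integral, use $1-\chi\zeta\le s^2/(2k^4)+1_{|s|>R}$ and Poisson summation:
$$\int b\,d\mu\ge\int b\,d\Gamma-O(k^{-4})=\sum_{j\in\mathbb Z}\hat b(jk)-O(k^{-4})=\frac12+\frac{\pi^2}{3k^2}-O(k^{-4}).$$

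For the last integral, write $\Gamma-ds=\sum_{j\ne0}e^{ijks}\,ds$. Gaussian integration gives
$$|P(\zeta e^{ijk\,\cdot})(y)|\le\exp\Big(-\frac{y^2}{2(1+k^4)}-\frac{j^2k^2}2\cdot\frac{k^4}{1+k^4}\Big).$$
Thus $\|P(\zeta(\Gamma-ds))\|_2^2\le Ck^2e^{-k^2}$. By (10), and because $\zeta$ has negligible mass outside $[-R,R]$, the same bound holds for $\|P\mu-q_0\|_2^2$.

On $[-3R,3R]$ we have $q_0\ge1/C$. Outside this interval, (4) and Lemma 3 give $(P\mu-q_0)^2/q_0\le Ce^{-(|s|-2R)^2/5}$. Therefore
$$\int D(P\mu\,|\,e^Vq_0)\le2\int\frac{(P\mu-q_0)^2}{e^Vq_0}+2\int\frac{(1-e^V)^2}{e^V}q_0\le Ck^2e^{-k^2}+\frac{CR^3}{L^2}=O\Big(\frac{\varepsilon_L}L\Big).$$
Since $k^{-2}=1/\log L+O(\varepsilon_L)$, inequality (11) proves the lower bound.

*Upper bound.* We use the odd entire function of exponential type $2\pi$ from [7]:
$$\Theta(x)=\Big(\frac{\sin\pi x}\pi\Big)^2\Big(\sum_{j\ne0}\frac{\operatorname{sgn}j}{(x-j)^2}+\frac2x\Big).$$
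The identity $\sum_j(x-j)^{-2}=\pi^2/\sin^2\pi x$ gives, for $x>0$,
$$1-\Theta(x)=\Big(\frac{\sin\pi x}\pi\Big)^2\int_0^\infty\big(t\coth(t/2)-2\big)e^{-xt}\,dt.$$
Put $m(x)=|x|-x\Theta(x)$. Since $0\le t\coth(t/2)-2\le t^2/6$,
$$0\le m(x)\le\frac{\sin^2\pi x}{3\pi^2x^2},\qquad m|_{\mathbb Z}=0.$$
By the Paley–Wiener–Schwartz theorem, $x\Theta(x)$ has spectrum in $[-2\pi,2\pi]$. As $\hat m$ is continuous, $\hat m(\xi)=-2/\xi^2$ for $|\xi|\ge2\pi$. Poisson summation gives $\sum_j\hat m(2\pi j)=0$, so $\int m=1/6$.

Now set $k^2=\log L-3\log\log L$ and $m_k(s)=(\pi/k)\,m(ks/2\pi)$. Then
$$0\le m_k\le C/s^2,\qquad\int m_k=\frac{\pi^2}{3k^2},\qquad\hat m_k(\xi)=-\xi^{-2}\quad(|\xi|\ge k).$$
Define $w$ by $\hat w=e^{\xi^2/2}(\hat b+\hat m_k)$. For $|\xi|\ge k$ the growing factor cancels, leaving $\hat w=-\xi^{-2}$. Hence
$$Pw=b+m_k,\qquad\|w\|_\infty\le Cke^{k^2/2}\le C\sqrt L,\qquad\|w\|_2^2\le Cke^{k^2}.$$
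The function $u=V+\log q_0+\beta w$ satisfies $Pu=V+P\log q_0+\beta m_k\ge V$ on $[-4R,4R]$. For large $L$ we have $|\beta w|\le1$, so (3) gives
$$\Xi\le\int e^Vq_0\,(\beta w+\beta^2w^2)\le\beta\int wq_0+C\beta\|w\|_\infty\frac{R^2}L+C\beta^2\|w\|_2^2.$$
The last two terms are $O(\varepsilon_L/L)$. Finally, by (10) and $Pw=O(s^{-2})$,
$$\int wq_0=\int Pw\,d\mu_0=\int\chi Pw\,ds+\int w\,P\big(\chi(\mu_0-ds)\big)+O(1/R)=\frac12+\frac{\pi^2}{3k^2}+O(1/R).$$
This matches the lower bound. ∎

## 7. Proof of Theorem 1

**Proposition 7.** Let $V(y)=-\lambda c(y/L)$. Uniformly for $\lambda$ in a bounded subset of $[0,\infty)$,
$$L^{-r}M(LK,V)=z_0+\frac{z_1}L+\frac{z_2}{L^2}+\frac{\pi^2S}{3L^2\log L}+O\Big(\frac{\varepsilon_L}{L^2}\Big).$$

*Proof.* Scale the complex by $L$. Let $q$ be the optimal output, so that $M(LK,V)=\int q$. Disjoint faces are at distance at least $L/C$. For intersecting faces $G,G'$, Hoffman's bound for linear inequalities [8] gives
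$$\operatorname{dist}(y,G\cap G')\le C\big(\operatorname{dist}(y,G)+\operatorname{dist}(y,G')\big).\tag{12}$$

For a wall $W$, write $y=x+s\nu$ with $x\in\operatorname{aff}W$ and $\nu$ a unit normal. Near the relative interior of $W$ we have $V(y)=V(x)+V_W(s)$. There are two cases.

* On a boundary wall, take $\nu$ inward. Then $V_W=a_Ws$ with $a_W=-\lambda\,\partial_\nu c/L$. Put $I_W=[0,4R]$.
* On a crease, $V_W=a_Ws-\beta_W|s|/2$ with $a_W=O(1/L)$ and $\beta_W=\lambda J_W/L$. Put $I_W=[-4R,4R]$.

Let $q_W$ be the optimal output of $(I_W,V_W)$. Define
$$U_W=(q_W-e^{V_W}1_{I_W})1_{[-R,R]},\qquad f_W(y)=1_W(x)e^{V(x)}U_W(s),$$
$$f=q-e^V1_{LK}-\sum_Wf_W.$$
We have $\int_{LK}e^V=L^rz_0$ and $\int f_W=\int_We^V\cdot\int U_W$. Lemmas 5 and 6 therefore supply every claimed term except the sum involving $\omega$, with total error $O(L^{r-2}\varepsilon_L)$. It remains to compute $\int f$. Choose a large constant $C_1$, and then a large constant $C_2$.

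*Region 1: points farther than $C_1R$ from all edges.* At points farther than $R$ from all walls, every $f_W$ vanishes. By (9), these points contribute negligibly.

Suppose instead that $y$ is within $R$ of a wall $W$. By (12), $B(y,2R)$ meets no other wall and does not meet the relative boundary of $W$. Take the product of the measure (8) on $\operatorname{aff}W$ with the optimizer of $(I_W,V_W)$. It is a solution for $(LK,V)$ on $B(y,R)$ with negligible $\tau$. By Lemma 4, $f(y)$ is negligible. So all of Region 1 contributes negligibly.

*Region 2: remaining points within $C_2R$ of a face of dimension at most $r-3$.* This region has volume $O(R^3L^{r-3})$, and $f$ is bounded.

*Region 3: all other points.* Such a point $y$ is within $C_1R$ of exactly one edge $E$. By (12), $B(y,2C_1R)$ meets only faces that contain $E$. On this ball $LK$ coincides with $\operatorname{aff}E+T$, where $T\subset E^\perp$ is a plane, a half-plane or a wedge. Each wall containing $E$ coincides there with a half-hyperplane bounded by $\operatorname{aff}E$.

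Write $y=x+y'$ with $x\in E$ and $y'\in E^\perp$. On the ball, $V=V(x)+O(R/L)$. Apply Lemma 4 with $\tau=CR/L$, comparing with $e^{V(x)}$ times the product of Lebesgue measure and $\mu_T$. Since $(R^{r+1}/L)^{1/3}=R^{-7/3}$,
$$q(y)=e^{V(x)}q_T(y')+O(R^{-7/3}).$$
The same comparison in dimension one gives $U_W=U+O(R^{-7/3})$ for boundary walls, and $U_W=O(R^{-7/3})$ for creases. So if $T$ is a wedge of angle $\theta$, then almost everywhere
$$f(y)=e^{V(x)}\rho_\theta(y')+O(R^{-7/3}).$$
If $T$ is a plane or a half-plane, the main term vanishes almost everywhere.

Region 3 has volume $O(R^2L^{r-2})$. Near $E$ it agrees with $\{x\in E,\ |y'|\le C_1R\}$ up to volume $O(R^3L^{r-3})$. The edges of wedge type tile the $(r-2)$-faces of $LK$. Summing over these faces and using the decay of $\rho_\theta$,
$$\int f=\sum_E\omega(\theta_E)\int_Ee^V+O(L^{r-2}R^{-1/3}).$$
This proves the proposition. ∎

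Mutual information is concave in the input law, and $\alpha>\min c$. Lagrange duality therefore gives
$$\mathsf C-r\log\frac L{\sqrt{2\pi e}}=\inf_{\lambda\ge0}\Big\{\lambda\alpha+\log\big(L^{-r}M(LK,-\lambda c(\cdot/L))\big)\Big\}.$$
The function in braces is convex in $\lambda$ and converges locally uniformly to $g_0$. For large $L$, its minimum is thus attained in $[0,\lambda_*+1]$. On that interval, Proposition 7 shows that it equals
$$g_0+\frac{g_1}L+\Big(\frac{z_2}{z_0}-\frac{g_1^2}2\Big)\frac1{L^2}+\frac{\pi^2S}{3z_0L^2\log L}\tag{13}$$
up to a uniform error $O(\varepsilon_L/L^2)$.

All coefficients in (13) are smooth and $g_0''>0$. So the minimizer of (13) is $\lambda_*+t/L$ with $t=O(1)$. If $\alpha>\alpha_{\rm th}$, then $g_0'(0)=\alpha-\alpha_{\rm th}>0$, and the minimizer is $0$ for large $L$.

Otherwise $g_0'(\lambda_*)=0$. Moving from $\lambda_*$ to $\lambda_*+t/L$ then changes (13) by
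$$L^{-2}\big(g_1't+g_0''t^2/2\big)+O(L^{-3}).$$
We minimize over $t\in\mathbb R$ if $\alpha<\alpha_{\rm th}$, and over $t\ge0$ if $\alpha=\alpha_{\rm th}$. In both cases the minimum of the bracket is $-\gamma$. This proves Theorem 1. ∎

## 8. Proof of Theorem 2

Here $R\ge1$ is a free parameter. Write $LK=\{y:\ell_j(y)\ge0\text{ for all }j\}$, where $\ell_j(y)=\nu_j\cdot y+Lb_j$ and $|\nu_j|=1$.

Let $\Phi(y)$ be the value at $y$ of the optimal output of $(LK\cap\bar B(y,R),0)$, and let $\Phi(y)=0$ if that set is empty. By compactness and uniqueness, $\Phi$ is continuous off the null set $\{\operatorname{dist}(y,LK)=R\}$. Put $p_R(L)=\int\Phi$. Lemma 4 and (4) give
$$M(LK,0)=p_R(L)+O\big((L+R)^rR^{-N}\big).\tag{14}$$

**Claim.** There is a constant $C_0=C_0(K)$ such that, for each $R$, the function $p_R$ agrees on $L\ge C_0R$ with a polynomial of degree at most $r$.

If some $\ell_j(y)<-R$, then $\Phi(y)=0$. Partition the other points according to the set $J=\{j:|\ell_j(y)|\le R\}$. Constraints outside $J$ do not cut $\bar B(y,R)$. So on each part, $\Phi$ is a function of $(\ell_j(y))_{j\in J}$ that does not depend on $L$.

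If the equations $\nu_j\cdot x+b_j=0$ for $j\in J$ are inconsistent, this part is empty for $L\ge C_0R$. Otherwise choose a solution $x_J$. Write $y=Lx_J+y'+y''$, with $y'$ in the span of $\{\nu_j:j\in J\}$ and $y''$ orthogonal to that span. Then $\Phi$ depends only on $y'$, which ranges over an $L$-independent set with $|y'|\le CR$. For fixed $y'$, the variable $y''$ ranges over the bounded polyhedron
$$\nu_j\cdot y''>R-\nu_j\cdot y'-L(b_j+\nu_j\cdot x_J)\qquad(j\notin J).$$

For fixed normals, the combinatorial type of such a polyhedron is determined by the signs of finitely many linear forms in the right-hand sides. For each sign pattern the vertices are linear in the right-hand sides, so the volume is a polynomial in them of degree at most $r$. Here each form equals a fixed multiple of $L$ plus an $L$-independent term of size $O(R)$. Its sign is therefore constant on $L\ge C_0R$. Integrating over $y'$ and summing over $J$ proves the claim.

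By (14), the polynomials for $R$ and $2R$ differ by $O(R^{-N})$ on $[2C_0R,4C_0R]$, for every $N$. By Lagrange interpolation, so do their coefficients. Along $R=2^i$ they therefore converge to a polynomial $p_K$, with coefficient errors $O(R^{-N})$. Choosing $R=2^i$ with $C_0R\le L<2C_0R$ gives
$$M(LK,0)=p_K(L)+O(L^{-N})\quad\text{for every }N.$$
Proposition 7 at $\lambda=0$ identifies the leading coefficients.

Finally, let $X$ be the optimal input under the peak constraint alone, with optimal output $q$. By (9), $\int|q-1_{LK}|=O(L^{r-1})$. So $(X+Z)/L$, and hence $X/L$, converges in law to the uniform distribution on $K$. Thus $\mathbb E\,c(X/L)\to\alpha_{\rm th}$. If $\alpha>\alpha_{\rm th}$, then $X$ is admissible for large $L$, and $\mathsf C=\log M(LK,0)-\frac r2\log(2\pi e)$. ∎
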